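\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Hmot}{\mathcal H}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A Short Construction of the Unstable Slice Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F42}
\keywords{Birational Invariants, Postnikov Tower, Small Object Argument, Unstable Slice Filtration}

\begin{abstract}
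The purpose of this paper is to give a short proof of Pelaez's theorem that every pointed motivic space has an unstable slice tower. Earlier proofs begin with a general existence theorem for localizations, of model categories or of $\infty$-categories. We need no such theorem: each map that has to be factored has a local target, and for these maps the small object argument and one cancellation lemma suffice. We also reprove the comparison with the classical Postnikov tower, using a tubular neighborhood in place of the theorems of Bertini and Hamm--L\^e.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is a short proof of the main theorem of Pelaez \cite[Thm.~3.16]{Pel14}, which provides the motivic unstable homotopy category with a counterpart of Voevodsky's slice tower \cite{Voe}. After fixing notation, we recall how this tower arises and say which parts of its known constructions can be dispensed with. Numbered references to \cite{Pel14} follow the arXiv version.

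\subsection*{Definitions and Notation}
Throughout, $X$ is a separated Noetherian scheme of finite Krull dimension, and $Sm_X$ is a small model for the Nisnevich site of smooth $X$-schemes of finite type. Closed subsets carry their reduced structure. We write $\M$ for the category of pointed simplicial presheaves on $Sm_X$ with Jardine's motivic model structure, and $\Hmot$ for its homotopy category. The unqualified words \emph{fibration}, \emph{fibrant} and \emph{weak equivalence} refer to this structure. The simplicial set of pointed maps is $\Map(A,E)$, the cotensor of $E$ with a simplicial set $S$ is $E^S$, and $[A,E]$ is the set of maps in $\Hmot$.

Apart from elementary model category theory, the construction uses two facts. The first is part of the construction of $\M$ itself.

\begin{thm}[{see \cite[Thm.~1.1]{Jar} and \cite[Cor.~1.6]{Hor}}]\label{thm.M}
The model category $\M$ is simplicial, and its cofibrations are the monomorphisms. There is a set $J$ of trivial cofibrations such that the fibrations are exactly the maps with the right lifting property for $J$.
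\end{thm}

Given a set of maps $I$, a map with the right lifting property for $I$ is called \emph{$I$-injective}. The second fact is Quillen's small object argument, which applies to any $I$ because every presheaf is small.

\begin{thm}[{see \cite[Thm.~2.1.14]{Hov}}]\label{thm.soa}
For every set $I$ of maps in $\M$, there is a functorial factorization $f=p\circ i$ of the maps of $\M$ in which $p$ is $I$-injective and $i$ has the left lifting property for all $I$-injective maps.
\end{thm}

Voevodsky's slices of a motivic spectrum $E$ sit in fibre sequences
\[ s_nE\rightarrow s_{<n+1}E\rightarrow s_{<n}E, \]
and Pelaez \cite[Thm.~3.6]{Pel13} identified $s_{<n+1}$ with a localization at suspensions and desuspensions of certain open immersions. These immersions make sense unstably. For $n\geq 0$, let
\begin{align*}
B_n&=\{U_+\rightarrow Y_+ \mid Y\in Sm_X \text{ irreducible},\ U\subseteq Y \text{ open},\ \mathrm{codim}_Y(Y\setminus U)\geq n+1\},\\
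WB_n&=\{(U_+\rightarrow Y_+)\in B_n \mid Y\setminus U\in Sm_X\},
\end{align*}
and let $WB_n\M$ be the left Bousfield localization of $\M$ at $WB_n$. The theorem to be proved (Theorem \ref{thm.main} below) attaches to each $A$ in $\M$ a functorial tower
\[ A\rightarrow\cdots\rightarrow\tau_{n+1}A\xrightarrow{\ \nu_n^A\ }\tau_nA\rightarrow\cdots\rightarrow\tau_1A\rightarrow\ast \]
which descends to $\Hmot$, where $A\rightarrow\tau_{n+1}A$ is a weak equivalence and $\nu_n^A$ is a fibration in $WB_n\M$. The unstable slices are the fibres of the maps $\nu_n^A$.

The proof in \cite{Pel14} starts from the cellularity and properness of $\M$ and applies Hirschhorn's existence theorem \cite[Thm.~4.1.1]{Hir} for every $n$. The tower is then assembled from the resulting model categories and the Quillen functors between them. Later treatments, which work with $B_n$, use Lurie's theory of accessible localizations \cite[Prop.~5.5.4.15]{Lur} instead; see Bachmann--Elmanto \cite[\S 3]{BE} and Maity \cite[Construction~2.2.5]{Mai1}. That route needs presentable $\infty$-categories, and a strict tower of fibrations would still have to be extracted from it.

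We use neither existence theorem. The hard part of Hirschhorn's is the factorization of maps with arbitrary target, which calls for the Bousfield--Smith cardinality argument. Two observations show that the tower does not depend on it:
\begin{description}
\item[O1] The only map to be factored in $WB_n\M$ is $A\rightarrow\tau_nA$, and its target is already local.
\item[O2] Over a local target, an explicit set of lifting conditions forces a map to be a fibration in $WB_n\M$.
\end{description}
The weak equivalences and fibrations of $WB_n\M$ are defined directly in terms of $\M$, and the theorem is a statement about these two classes. We neither use nor reprove that they satisfy the model category axioms.

The ingredients are classical, and what we offer is the shorter path through them. Building the tower by successive factorizations is Pelaez's idea \cite[Def.~3.2]{Pel14}. Localizing by the small object argument goes back to Bousfield \cite{Bou}, and the horns used below are those of \cite[\S\S 4.2--4.3]{Hir}. Observation \textbf{O2} is a form of \cite[Prop.~3.3.16]{Hir}, proved here without the localized model structure. For a different approach to functorial towers of localizations, see Chorny--Dwyer \cite{CD}.

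The paper is arranged as follows. Section \ref{sect.local} establishes \textbf{O2} and the resulting factorization (see Lemma \ref{lem.cancel} and Proposition \ref{prop.factor}). Section \ref{sect.tower} builds the tower and identifies it with Pelaez's (see Theorem \ref{thm.main} and Corollary \ref{cor.unique}). Section \ref{sect.top}, which is independent of the preceding two, reproves his comparison with the Postnikov tower (see Theorem \ref{thm.top}). We do not revisit the results of \cite{Pel14} on transfers, or its computations.

\section{Weakly Birational Local Objects}\label{sect.local}

In this section we fix $n\geq 0$, define the classes of maps that occur in the theorem, and factor maps with local target.

Let $i:K\rightarrow L$ be a monomorphism and $p:E\rightarrow B$ a fibration. Since $\M$ is simplicial,
\[ \langle i,p\rangle:\Map(L,E)\longrightarrow\Map(K,E)\times_{\Map(K,B)}\Map(L,B) \]
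is a Kan fibration. We write $i\perp p$ if it is a trivial fibration. When $E$ is fibrant, $i\perp E$ stands for $i\perp(E\rightarrow\ast)$; it says that $\Map(i,E)$ is a weak equivalence. The \emph{horns} on $i$ are the monomorphisms
\[ i^k:(K\wedge\Delta^k_+)\cup(L\wedge\partial\Delta^k_+)\longrightarrow L\wedge\Delta^k_+,\qquad k\geq 0. \]
Trivial Kan fibrations are detected by the inclusions $\partial\Delta^k\rightarrow\Delta^k$, so by adjunction:
\begin{align}
i\perp p&\iff p\text{ has the right lifting property for all } i^k,\label{eq.horn}\\
i\perp E&\iff i\text{ has the left lifting property for all } E^{\Delta^k}\rightarrow E^{\partial\Delta^k}.\label{eq.cohorn}
\end{align}
As $i^0=i$, the relation $i\perp p$ implies that $p$ has the right lifting property for $i$.

\begin{defi}\label{def.local}
\begin{enumerate}
\item An object $E$ is \emph{$n$-local} if it is fibrant and $\iota\perp E$ for every $\iota\in WB_n$.
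\item A map $f$ is an \emph{$n$-equivalence} if $\Map(f,E)$ is a weak equivalence for every $n$-local $E$.
\item A map is an \emph{$n$-fibration} if it has the right lifting property for all monomorphisms that are $n$-equivalences.
\end{enumerate}
\end{defi}

\begin{rmk}\label{rmk.basic}
Every object of $\M$ is cofibrant, so $\Map(A,E)$ is a homotopy function complex when $E$ is fibrant. Hence the $n$-equivalences and $n$-fibrations are, by definition, the weak equivalences and fibrations of $WB_n\M$ \cite[Defs.~3.1.4 and 3.3.1]{Hir}. The $n$-equivalences satisfy two out of three, and they include $WB_n$ and the weak equivalences of $\M$. Since $WB_{n+1}\subseteq WB_n$, an $n$-local object is $(n+1)$-local, and so an $(n+1)$-equivalence is an $n$-equivalence.
\end{rmk}

\begin{lem}\label{lem.cancel}
Let $p:E\rightarrow B$ be a fibration between fibrant objects, and $i:K\rightarrow L$ a monomorphism with $i\perp B$. Then $i\perp p$ if and only if $i\perp E$.
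\end{lem}
\begin{proof}
The map $\Map(i,E)$ is $\langle i,p\rangle$ followed by the projection to $\Map(K,E)$. This projection is a base change of the trivial fibration $\Map(i,B)$, so two out of three applies.
\end{proof}

Now put
\[ J_n=J\cup\{\iota^k\mid\iota\in WB_n,\ k\geq 0\}. \]
By Theorem \ref{thm.M} and \eqref{eq.horn}, a map $p$ is $J_n$-injective exactly when it is a fibration and $\iota\perp p$ for all $\iota\in WB_n$.

\begin{cor}\label{cor.fib}
A fibration $p:E\rightarrow B$ between $n$-local objects is an $n$-fibration and is $J_n$-injective.
\end{cor}
\begin{proof}
If a monomorphism $j$ is an $n$-equivalence, then $j\perp B$ and $j\perp E$, so $j\perp p$ by Lemma \ref{lem.cancel}. This gives the first claim, and the case $j\in WB_n$ gives the second.
\end{proof}

\begin{prop}\label{prop.factor}
Let $B$ be $n$-local, and let $A\xrightarrow{i}C\xrightarrow{p}B$ be the factorization of a map $A\rightarrow B$ given by Theorem \ref{thm.soa} for $I=J_n$. Then:
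\begin{enumerate}
\item $C$ is $n$-local, and $p$ is both a fibration and an $n$-fibration.
\item $i$ is a monomorphism and an $n$-equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1): The map $p$ is $J_n$-injective, so it is a fibration and $C$ is fibrant. For $\iota\in WB_n$ we have $\iota\perp p$ and $\iota\perp B$, hence $\iota\perp C$ by Lemma \ref{lem.cancel}. Thus $C$ is $n$-local, and Corollary \ref{cor.fib} shows that $p$ is an $n$-fibration.

(2): The set $J_n$ consists of monomorphisms, so trivial fibrations are $J_n$-injective. Therefore $i$ lifts against them and is a monomorphism. Let $E$ be $n$-local. Each cotensor $E^S$ is then $n$-local, because it is fibrant and $\Map(\iota,E^S)=\Map(\iota,E)^S$. By Corollary \ref{cor.fib}, the fibrations $E^{\Delta^k}\rightarrow E^{\partial\Delta^k}$ are $J_n$-injective. So $i$ lifts against them, and $i\perp E$ by \eqref{eq.cohorn}.
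\end{proof}

\begin{lem}\label{lem.yoneda}
An $n$-equivalence between $n$-local objects is a weak equivalence.
\end{lem}
\begin{proof}
Such a map $f$ induces a bijection on $[-,E]=\pi_0\Map(-,E)$ for every $n$-local $E$. The Yoneda lemma, applied in the full subcategory of $n$-local objects of $\Hmot$, shows that $f$ is invertible in $\Hmot$.
\end{proof}

\section{The Unstable Slice Tower}\label{sect.tower}

In this section we iterate Proposition \ref{prop.factor} to obtain the tower and its slices.

\begin{defi}\label{def.tower}
We define functors $\tau_n:\M\rightarrow\M$ with $n$-local values, and natural transformations $\tau_{\leq n}:id\rightarrow\tau_n$, by induction on $n\geq 0$. Put $\tau_0A=\ast$. Given $\tau_n$ and $\tau_{\leq n}$, let
\[ A\xrightarrow{\ \tau_{\leq n+1}^A\ }\tau_{n+1}A\xrightarrow{\ \nu_n^A\ }\tau_nA \]
be the functorial factorization of $\tau_{\leq n}^A$ for the set $J_n$. By Proposition \ref{prop.factor}, $\tau_{n+1}A$ is $n$-local. It is therefore $(n+1)$-local, and the induction continues.

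We write $\tilde s_nA$ for the fibre of $\nu_n^A$ over the base point. In particular $\tilde s_0=\tau_1$.
\end{defi}

By Proposition \ref{prop.factor}(1), the maps $\nu_n^A$ form a tower of fibrations between fibrant objects of $\M$. In any pointed model category, the fibres and the limit of such a tower are its homotopy fibres and its homotopy limit, and a levelwise weak equivalence of such towers induces weak equivalences on them (see \cite[\S 15.10]{Hir}).

\begin{prop}\label{prop.invariance}
Let $f:A\rightarrow B$ be an $n$-equivalence. Then $\tau_j(f)$ is a weak equivalence for $j\leq n+1$, and $\tilde s_j(f)$ is a weak equivalence for $j\leq n$.
\end{prop}
\begin{proof}
Let $1\leq j\leq n+1$. The maps $f$, $\tau_{\leq j}^A$ and $\tau_{\leq j}^B$ are $(j-1)$-equivalences, and $\tau_j(f)\circ\tau_{\leq j}^A=\tau_{\leq j}^B\circ f$. Hence $\tau_j(f)$ is a $(j-1)$-equivalence between $(j-1)$-local objects, and Lemma \ref{lem.yoneda} applies. Passing to fibres gives the claim for $\tilde s_j(f)$.
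\end{proof}

We arrive at Pelaez's theorem, which we state together with his description of the slices.

\begin{thm}[{cf.\ \cite[Thm.~3.16, Props.~3.11 and 3.13]{Pel14}}]\label{thm.main}
Let $A$ be any object of $\M$.
\begin{enumerate}
\item The tower
\[ A\rightarrow\varprojlim\tau_nA\rightarrow\cdots\rightarrow\tau_{n+1}A\xrightarrow{\nu_n^A}\tau_nA\rightarrow\cdots\rightarrow\tau_1A\rightarrow\ast, \]
in which the composite $A\rightarrow\tau_nA$ is $\tau_{\leq n}^A$, is functorial in $\M$.
\item The functors $\tau_n$ and $\tilde s_n$ induce unique functors $t_n,s_n:\Hmot\rightarrow\Hmot$. The tower
\[ A\rightarrow\mathrm{ho}\!\varprojlim t_nA\rightarrow\cdots\rightarrow t_{n+1}A\xrightarrow{\nu_n^A}t_nA\rightarrow\cdots\rightarrow t_1A\rightarrow\ast \]
is functorial in $\Hmot$, and $s_nA\rightarrow t_{n+1}A\rightarrow t_nA$ is a fibre sequence for every $n\geq 0$.
\item For every $n\geq 0$, the map $\tau_{\leq n+1}^A$ is a trivial cofibration in $WB_n\M$ and $\nu_n^A$ is a fibration in $WB_n\M$. For $n=0$, the latter map is $\tau_1A\rightarrow\ast$.
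\end{enumerate}
\end{thm}
\begin{proof}
(1): The factorizations in Definition \ref{def.tower} are functorial, and $\nu_n\circ\tau_{\leq n+1}=\tau_{\leq n}$.

(2): A weak equivalence is an $n$-equivalence for all $n$. By Proposition \ref{prop.invariance}, it is sent to a weak equivalence by every $\tau_n$ and $\tilde s_n$, and hence also by $\varprojlim\tau_n$. So these functors, and the natural transformations between them, descend uniquely to $\Hmot$. As noted above, the limit is the homotopy limit and the fibres are the homotopy fibres.

(3): This is Proposition \ref{prop.factor}, read through Remark \ref{rmk.basic}.
\end{proof}

The tower just constructed is the one in \cite{Pel14}, since the latter satisfies the hypothesis of the next statement.

\begin{cor}\label{cor.unique}
Let $A\mapsto(\tau'_nA)_{n\geq 1}$ be a functorial tower under $A$ such that, for every $n\geq 0$, the object $\tau'_{n+1}A$ is $n$-local and $A\rightarrow\tau'_{n+1}A$ is an $n$-equivalence. Then there are natural levelwise weak equivalences of towers under $A$,
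\[ \tau_nA\longrightarrow\tau_n\tau'_nA\longleftarrow\tau'_nA. \]
In particular, the two towers have naturally isomorphic slices and homotopy limits in $\Hmot$.
\end{cor}
\begin{proof}
The left map is $\tau_n(A\rightarrow\tau'_nA)$, a weak equivalence by Proposition \ref{prop.invariance}. The right map is $\tau_{\leq n}$ evaluated at $\tau'_nA$, a weak equivalence by Lemma \ref{lem.yoneda}. The transition maps of the middle tower are the composites $\tau_{n+1}\tau'_{n+1}A\rightarrow\tau_{n+1}\tau'_nA\rightarrow\tau_n\tau'_nA$, and the required squares commute by naturality.
\end{proof}

\begin{rmk}
We have used only that the $WB_n$ form a decreasing sequence of sets of monomorphisms. The same proof therefore gives the tower for the sets $B_n$. Applying $\Map(K,-)$ to the tower of Theorem \ref{thm.main}(1) gives a tower of Kan fibrations, whose exact couple is that of \cite[Thm.~4.3]{Pel14}.
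\end{rmk}

\section{Complex Points and the Postnikov Tower}\label{sect.top}

In this section $X=\mathrm{Spec}\,\C$, and $Sm_X$ consists of the smooth quasi-projective varieties. Let $\Top$ be the model category of pointed compactly generated spaces. As in \cite[\S 6]{Pel14}, $L_{2n}\Top$ is its left Bousfield localization at $\partial D^{2n+2}_+\rightarrow D^{2n+2}_+$, whose local objects are the spaces with no homotopy above degree $2n$. Likewise, $B_n\Top$ is its localization at the maps $U(\C)_+\rightarrow Y(\C)_+$ coming from $B_n$.

Pelaez compares the two by treating fundamental groups with the theorems of Bertini, Hamm--L\^e and van Kampen, and then passing to universal covers, where he applies Whitehead's theorem and computes the homology of a Thom space. The underlying connectivity of manifold complements is folklore, and is usually derived from smooth approximation and general position; see Williams \cite{Wil} for a detailed account. The proof below needs no homotopy or homology groups and no general position.

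\begin{defi}
Let $K$ be a pointed space. A map $g:V\rightarrow W$ between unpointed spaces of the homotopy type of CW complexes is a \emph{$K$-equivalence} if the map $K^W\rightarrow K^V$ of unpointed mapping spaces is a weak equivalence.
\end{defi}

The singular complex of $K^W$ is a homotopy function complex from $W_+$ to $K$. So $K$ is local for $g_+$ exactly when $g$ is a $K$-equivalence. The $K$-equivalences satisfy two out of three and include the homotopy equivalences. All manifolds below are smooth and paracompact, and thus have the homotopy type of CW complexes. We write $j_m$ for the inclusion $\R^m\setminus 0\rightarrow\R^m$.

\begin{thm}[{cf.\ \cite[Thm.~6.9]{Pel14}}]\label{thm.top}
For all $n\geq 0$, the model structures $L_{2n}\Top$ and $B_n\Top$ coincide. In particular, the identity $L_{2n}\Top\rightarrow B_n\Top$ is a left Quillen functor and a Quillen equivalence.
\end{thm}
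\begin{proof}
Both have the cofibrations of $\Top$, and their weak equivalences are determined by their local objects, so we compare these. A space $K$ is local in $L_{2n}\Top$ if and only if $j_{2n+2}$ is a $K$-equivalence. Now $j_{2n+2}$ is the map on complex points of $\mathbb A^{n+1}\setminus 0\rightarrow\mathbb A^{n+1}$, which lies in $B_n$. Hence local objects of $B_n\Top$ are local in $L_{2n}\Top$. The converse is Lemma \ref{lem.open} below.
\end{proof}

\begin{lem}\label{lem.closure}
Let $K$ be a pointed space.
\begin{enumerate}
\item If a map of manifolds $g$ is a $K$-equivalence, then so is $id_Z\times g$ for every manifold $Z$.
\item Let $W=W_1\cup W_2$ be an open cover of a manifold. If $W_1\cap W_2\rightarrow W_2$ is a $K$-equivalence, then so is $W_1\rightarrow W$.
\item If $m\geq 1$ and $j_m$ is a $K$-equivalence, then so is $j_{m+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
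(1): We have $K^{Z\times V}=(K^V)^Z$, and $(-)^Z$ preserves weak equivalences.

(2): The double mapping cylinder of $W_1\leftarrow W_1\cap W_2\rightarrow W_2$ maps to $W$ by a homotopy equivalence \cite[Prop.~4G.2]{Hat}. So $K^W\rightarrow K^{W_1}$ is a homotopy base change of the weak equivalence $K^{W_2}\rightarrow K^{W_1\cap W_2}$.

(3): Cover $\R^{m+1}\setminus 0$ by the complements $W_1$, $W_2$ of the two closed halves of the last coordinate axis. Both are contractible, and $W_1\cap W_2=(\R^m\setminus 0)\times\R$. Thus $W_1\cap W_2\rightarrow W_2$ is a $K$-equivalence, and by (2) so is $W_1\rightarrow\R^{m+1}\setminus 0$. Its composite with $j_{m+1}$ is a homotopy equivalence, and two out of three finishes the proof.
\end{proof}

The induction in the next proof is a standard one in motivic homotopy theory; compare \cite[Prop.~2.13]{Pel14} and, for the reduction to trivial normal bundles, \cite{Mai2}. Tubular neighborhoods already appear, in a homological argument, in \cite[Lem.~6.14]{Pel14}.

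\begin{lem}\label{lem.open}
Assume that $j_{2n+2}$ is a $K$-equivalence. Let $Y\in Sm_X$ be irreducible, let $Z\subseteq Y$ be closed of codimension at least $n+1$, and put $U=Y\setminus Z$. Then $U(\C)\rightarrow Y(\C)$ is a $K$-equivalence.
\end{lem}
\begin{proof}
We use Noetherian induction on $Z$, the case $Z=\emptyset$ being trivial. Choose a nonempty open subset $Z^\circ\subseteq Z$ which is smooth and irreducible and has trivial normal bundle in $Y$. Its codimension $c$ is at least $n+1$. Put $Y'=Y\setminus(Z\setminus Z^\circ)$. By induction, $Y'(\C)\rightarrow Y(\C)$ is a $K$-equivalence.

Now $Z^\circ(\C)$ is a closed submanifold of $Y'(\C)$ with complement $U(\C)$. By the tubular neighborhood theorem \cite[Ch.~4, Thm.~5.2]{Hirsch}, it has an open neighborhood $N$ diffeomorphic to its normal bundle $Z^\circ(\C)\times\R^{2c}$, in which it is the zero section. Then $Y'(\C)=U(\C)\cup N$, and the inclusion $U(\C)\cap N\rightarrow N$ is $id\times j_{2c}$. This is a $K$-equivalence by parts (3) and (1) of Lemma \ref{lem.closure}. By part (2), so is $U(\C)\rightarrow Y'(\C)$, and composing with $Y'(\C)\rightarrow Y(\C)$ gives the result.
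\end{proof}

\end{document}
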